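\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\MCNw}{MCN$_w$}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.88\textwidth}
\textbf{#1}:\\ \textsc{instance}: #2\\ \textsc{question}: #3
\end{minipage}}\end{center}}

\title{Complexity of the Multilevel Critical Node Problem on Paths:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Multilevel Critical Node problem, a defender vaccinates vertices of a graph, an attacker starts an infection, and the defender protects further vertices to contain it. Nabli, Carvalho and Hosteins showed that the weighted problem is $\Sigma_3^p$-complete, even on trees, by way of a trilevel knapsack game. We give a short proof by a single reduction from quantified satisfiability. A three-vertex gadget and the pigeonhole principle replace the digit-by-digit analysis of the attacker's best move. The graph produced is a path, so the theorem is also slightly strengthened.
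\end{abstract}

\section{Introduction}

\paragraph{Multilevel Critical Node}
The Multilevel Critical Node problem of Baggio et al.~\cite{Baggio} is a game of three moves on an undirected graph $G$ with vertex set $V$. The defender \emph{vaccinates} a set $D\subseteq V$, the attacker \emph{attacks} a set $I\subseteq V\setminus D$, and the defender \emph{protects} a set $P\subseteq V\setminus I$. A vertex is \emph{infected} if it lies in a component of $G-(D\cup P)$ that meets $I$, and is \emph{saved} otherwise. In the weighted version, \MCNw, each move has its own vertex costs and budget, and the defender earns a benefit for each saved vertex. Throughout, numbers are encoded in binary and $f(S)$ abbreviates $\sum_{v\in S}f_v$.

\problem{\MCNw}
{A graph $G$ and non-negative integers: costs $\hat c_v,h_v,c_v$ and a benefit $b_v$ for each vertex $v$, budgets $\Omega,\Phi,\Lambda$, and a goal $K$.}
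{Does some vaccination $D$ with $\hat c(D)\le\Omega$ ensure that every attack $I$ with $h(I)\le\Phi$ admits a protection $P$ with $c(P)\le\Lambda$ under which the saved vertices have total benefit at least $K$?}

\paragraph{Contributions}
The main theorem of Nabli, Carvalho and Hosteins~\cite{NCH} states that \MCNw{} is $\Sigma_3^p$-complete, even on trees. We prove it for paths (Theorem~\ref{thm:main}), a case that to our knowledge had not been settled. The only result we assume is the one from which~\cite{NCH} also starts: the $\Sigma_3^p$-completeness of $\exists\forall\exists$ satisfiability.

The obstacle in such a reduction is the middle move. The attacker is supposed to set each universal variable $y$ by destroying one of its two literals, but could instead destroy both literals of one variable and neither of another. We rule this out by placing between $y$ and $\bar y$ a \emph{bait}, a vertex worth the entire goal. If both literals are spared, the defender protects them and wins by saving the bait. An attacker who can afford only as many literals as there are universal variables must therefore take exactly one from each pair.

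As a result, the proof needs no intermediate game, no induction on digits and no discussion of optimal play. Every affordable vaccination or attack of a vertex costs $0$ or $1$. Large numbers enter only through the textbook encoding of a formula as a subset sum.

\paragraph{Paper Organization}
Section~\ref{sec:lit} describes the earlier proofs and what we take from them. Section~\ref{sec:paths} contains the whole proof of the main theorem. Section~\ref{sec:tik} is a complement: it recovers the knapsack theorem of~\cite{NCH} that our proof bypasses.

\section{Related literature}\label{sec:lit}

\paragraph{Knapsack Interdiction Games}
Caprara et al.~\cite{Caprara} proved bilevel knapsack interdiction $\Sigma_2^p$-complete. The argument of~\cite{NCH} first treats a trilevel version of that game, TIK. The weights at all three levels have one decimal digit per variable, and the form of a best attack is derived one digit at a time. A second reduction then turns each knapsack item into a three-vertex branch of a tree. Boggio Tomasaz et al.~\cite{BCCH} obtain $\Sigma_3^p$-completeness for a trilevel knapsack game with unit fortification and attack costs, using two digits and two auxiliary items per universal variable. They also prove that the critical node game is $\Sigma_3^p$-complete when all costs and benefits are $1$. That is a different statement, about general graphs, and we do not reprove it.

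\paragraph{General Frameworks}
Gr\"une and Wulf~\cite{GW}, and subsequently Gr\"une, Johannes, Orlin and Wulf~\cite{GJOW}, lift NP-hardness reductions that preserve solutions to higher levels of the polynomial hierarchy. The results of~\cite{GJOW} cover protection-interdiction games over \textsc{Subset Sum}, and so offer another route to the theorem on trees. That route passes from quantified formulas to a game over \textsc{Sat}, then through a transfer theorem to a game over \textsc{Subset Sum}, and still needs the second reduction of~\cite{NCH} to reach a graph.

\paragraph{Borrowed Ingredients}
Lemma~\ref{lem:sum} is the standard reduction from 3-SAT to \textsc{Subset Sum}, in the form given by Sipser~\cite{Sipser}. A variant of it underlies both~\cite{NCH} and~\cite{BCCH}. The block $\ell,\ell',\ell''$ below is the branch of~\cite{NCH}, which we use only for the outermost variables. The general idea of letting the defender win when the attacker spares both literals of a variable appears in~\cite{NCH,BCCH}, where it is implemented in the digits, and in~\cite{GW}, where it is implemented in the formula. What we add is its implementation by a single vertex, or by a single item in Section~\ref{sec:tik}.

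\section{Paths: the weighted case}\label{sec:paths}

We first write a formula as a subset sum, and then lay the summands out along a path.

\subsection{The quantified satisfiability problem}\label{sec:qsat}

The following problem is $\Sigma_3^p$-complete~\cite{Stockmeyer,Wrathall}.

\problem{$\exists\forall\exists$-3SAT}
{A set $U$ of variables, partitioned into non-empty sets $X,Y,Z$, and a CNF formula $E$ over $U$ whose clauses have at most three literals each.}
{Is $\exists X\,\forall Y\,\exists Z\; E$ true?}

Let $C$ be the set of clauses. We view a clause as a set of literals, and an \emph{assignment} as the set of literals that it makes true. An \emph{$X$-literal} is a literal of a variable in $X$, and similarly for $Y$ and $Z$.

The \emph{items} are the $2|U|$ literals together with two \emph{slack items} for each clause. Give each $j\in U\cup C$ its own power of ten $d_j\in\{1,10,\dots,10^{|U|+|C|-1}\}$, the largest going to a variable in $X$. A slack item $o$ of a clause $\kappa$ has weight $w_o=d_\kappa$. The weight of a literal $\ell\in\{u,\bar u\}$ and the target are
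\[
w_\ell=d_u+\sum_{\kappa\in C:\ \ell\in\kappa}d_\kappa,
\qquad\qquad
T=\sum_{u\in U}d_u+3\sum_{\kappa\in C}d_\kappa .
\]
For $y\in Y$, the number $w_y+w_{\bar y}$ has fewer digits than $T$, each at most $2$. Hence
\begin{equation}\label{eq:small}
w_y+w_{\bar y}<T/2 .
\end{equation}

\begin{lem}\label{lem:sum}
A set $L$ of literals can be completed by slack items to a set of weight exactly $T$ if and only if $L$ is an assignment of $U$ satisfying $E$.
\end{lem}

\begin{proof}
All the items together contribute $2$ to the digit of each variable and at most $5$ to the digit of each clause, so sums of distinct items involve no carries. A set of items therefore has weight $T$ exactly when it contains one literal of each variable and, for each clause, three of its literals and slack items. A clause has at most three literals and exactly two slack items, so this count of three can be reached if and only if $L$ meets the clause.
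\end{proof}

\subsection{The \texorpdfstring{\MCNw}{MCNw} problem}

\begin{thm}\label{thm:main}
\MCNw{} is $\Sigma_3^p$-complete, even on paths, and hence on trees.
\end{thm}

\begin{proof}
The question has the form $\exists D\,\forall I\,\exists P$, and the costs and the saved benefit can be computed in polynomial time. So the problem belongs to $\Sigma_3^p$.

Given an instance of $\exists\forall\exists$-3SAT, make each item a vertex and form the following \emph{blocks}:
\begin{itemize}
\item for each $X$-literal $\ell$, the sequence $\ell,\ell',\ell''$, where $\ell'$ and $\ell''$ are new vertices;
\item for each $y\in Y$, the sequence $y,m_y,\bar y$, where the \emph{bait} $m_y$ is a new vertex;
\item for each $Z$-literal or slack item $o$, the vertex $o$ alone.
\end{itemize}
Put a new vertex, called a \emph{source}, in front of each block, and concatenate the blocks in any order to obtain a path; see Figure~\ref{fig:path}. Set $\Omega=|X|$, $\Phi=|Y|$ and $\Lambda=K=T$. The costs and benefits are as follows, where $\infty$ stands for the relevant budget plus one.
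\[
\begin{array}{l@{\qquad}c@{\qquad}ccc@{\qquad}ccc@{\qquad}c}
\toprule
 & \text{source} & \ell & \ell' & \ell'' & y & m_y & \bar y & o\\
\midrule
\text{vaccination cost }\hat c & \infty & \infty & \infty & 1 & \infty & \infty & \infty & \infty\\
\text{attack cost }h & 0 & \infty & \infty & 0 & 1 & \infty & 1 & \infty\\
\text{protection cost }c & \infty & w_\ell & \infty & \infty & w_y & \infty & w_{\bar y} & w_o\\
\text{benefit }b & 0 & 0 & w_\ell & 0 & w_y & T & w_{\bar y} & w_o\\
\bottomrule
\end{array}
\]
The construction takes polynomial time. Only items can be protected, each at a cost equal to its weight.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.25cm,
 plain/.style={circle,draw,fill=white,minimum size=8mm,inner sep=0pt},
 itm/.style={circle,draw,fill=black!15,minimum size=8mm,inner sep=0pt},
 src/.style={circle,fill=black,minimum size=4mm,inner sep=0pt}]
\draw (0,0)--(9,0);
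\draw[dashed] (-0.8,0)--(0,0) (9,0)--(9.9,0);
\node[src] at (0,0) {};
\node[itm] at (1,0) {$\ell$};
\node[plain] at (2,0) {$\ell'$};
\node[plain] at (3,0) {$\ell''$};
\node[src] at (4,0) {};
\node[itm] at (5,0) {$y$};
\node[plain] at (6,0) {$m_y$};
\node[itm] at (7,0) {$\bar y$};
\node[src] at (8,0) {};
\node[itm] at (9,0) {$o$};
\end{tikzpicture}
\caption{One block of each kind. Sources are black and items are gray.}
\label{fig:path}
\end{figure}

Assume that the formula is a \emph{Yes} instance, witnessed by an assignment $\alpha$ of $X$. Vaccinate $D=\{\ell'':\ell\in\alpha\}$, and let $I$ be any feasible attack.
\begin{itemize}
\item If $I$ contains neither $y$ nor $\bar y$ for some $y\in Y$, protect these two vertices. This is affordable by~\eqref{eq:small}, and it saves the bait $m_y$, whose benefit is $T$.
\item Otherwise, since $\Phi=|Y|$, the attack contains exactly one literal of each $y\in Y$. The unattacked $Y$-literals thus form an assignment $\beta$. Choose an assignment $\gamma$ of $Z$ such that $\alpha\cup\beta\cup\gamma$ satisfies $E$, and complete this set by Lemma~\ref{lem:sum} to a set $P$ of weight $T$. Then $P$ avoids $I$ and costs $T$. Each $o\in P\setminus\alpha$ is saved and earns $w_o$. For each $\ell\in\alpha$, the vertex $\ell'$ lies between $\ell\in P$ and $\ell''\in D$, so it is saved and earns $w_\ell$. These benefits add up to $T$.
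\end{itemize}
In both cases the defender reaches the goal, so \MCNw{} is a \emph{Yes} instance.

Conversely, let $D$ be a winning vaccination. Since it is affordable, $D=\{\ell'':\ell\in\alpha\}$ for some set $\alpha$ of $X$-literals with $|\alpha|\le|X|$. Let $\beta$ be any assignment of $Y$. Attack all sources, all unvaccinated vertices $\ell''$, and the $Y$-literals outside $\beta$. This costs $|Y|$, so the defender has a winning reply $P$.

Every bait has an attacked neighbor, and so is infected. Every item is adjacent to a source or a bait, and so is infected unless it lies in $P$. Consequently a vertex $\ell'$ is saved only if $\ell\in P$ and $\ell\in\alpha$. Writing $W$ for the set of $X$-literals in $P\setminus\alpha$, we obtain
\[
T\;\le\;\text{saved benefit}\;\le\; w(P)-w(W)\;\le\; T-w(W).
\]
Weights are positive, so $W=\emptyset$ and $w(P)=T$. By Lemma~\ref{lem:sum}, the literals in $P$ form an assignment satisfying $E$. Its $X$-part has $|X|$ elements and is contained in $\alpha$, so it equals $\alpha$. Its $Y$-part avoids the attack, so it equals $\beta$. As $\alpha$ does not depend on $\beta$, the formula is a \emph{Yes} instance.
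\end{proof}

\begin{rem}\label{rem:positive}
Zero costs are allowed in~\cite{NCH}, but the result does not depend on them. If there are $n$ vertices, replace each cost $a$ by $(n+1)a+1$ and each budget $A$ by $(n+1)A+n$. All costs become positive, and the affordable sets are unchanged.
\end{rem}

\section{The Trilevel Interdiction Knapsack problem}\label{sec:tik}

The other $\Sigma_3^p$-completeness result of~\cite{NCH} concerns the following game. It has no graph, but one extra item per universal variable can play the part of the bait.

\problem{TIK}
{A set $O$ of items and positive integers: weights $a'_o,a_o$ and a profit $p_o$ for each $o\in O$, capacities $A',A$, and bounds $\bar K\le B$.}
{Does some $O_1\subseteq O$ with $a'(O_1)\le A'$ ensure that every $O_2\subseteq O\setminus O_1$ with $a(O_2)\le A$ leaves a set $O_3\subseteq O\setminus O_2$ with $\bar K\le p(O_3)\le B$?}

\begin{thm}\label{thm:tik}
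TIK is $\Sigma_3^p$-complete, even when $\bar K=B$.
\end{thm}

\begin{proof}
Membership again follows from the form of the question. For hardness, take the items of Section~\ref{sec:qsat} with $p_o=w_o$. For each $y\in Y$, add an item $e_y$ of profit $T-w_y-w_{\bar y}$, which exceeds $T/2$ by~\eqref{eq:small}. Set $A'=|X|$, $A=|Y|$ and $\bar K=B=T$. Let $(a'_o,a_o)$ be $(1,0)$ for $X$-literals, $(\infty,1)$ for $Y$-literals and $(\infty,\infty)$ for all other items. The rescaling of Remark~\ref{rem:positive} makes these weights positive without changing the feasible sets.

If $\alpha$ witnesses that the formula is a \emph{Yes} instance, play $O_1=\alpha$. When $O_2$ spares both literals of some $y\in Y$, reply with $\{y,\bar y,e_y\}$. Otherwise the spared $Y$-literals form an assignment $\beta$. By the choice of $\alpha$ and Lemma~\ref{lem:sum}, suitable $Z$-literals and slack items complete $\alpha\cup\beta$ to a reply of profit $T$.

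Conversely, a winning $O_1$ is a set $\alpha$ of $X$-literals with $|\alpha|\le|X|$. Given an assignment $\beta$ of $Y$, let $O_2$ consist of the $X$-literals outside $\alpha$ and the $Y$-literals outside $\beta$, and let $O_3$ be a reply of profit $T$. Suppose that $e_y\in O_3$. The rest of $O_3$ has profit $w_y+w_{\bar y}<T/2$, so it contains only literals and slack items. Its digit at $y$ is $2$, so it contains both $y$ and $\bar y$. This is impossible, as one of them is in $O_2$. Hence $O_3$ contains no $e_y$, and by Lemma~\ref{lem:sum} its literals form a satisfying assignment. This assignment avoids $O_2$, so its $X$-part is $\alpha$ and its $Y$-part is $\beta$. The formula is therefore a \emph{Yes} instance.
\end{proof}

\begin{rem}
Having an exact target matters. In the arXiv text of~\cite{NCH}, $B$ exceeds $\bar K$ in the digits of $Y$, which are more significant than those of the clauses. If every clause has three literals, then any assignment together with all the clause items of that construction has profit between $\bar K$ and $B$, whether or not it satisfies the formula. The converse direction given there, which takes the profit to be exactly $\bar K$, thus needs a repair, and the proof of Theorem~\ref{thm:tik} supplies one. We have not checked this point against the journal version.
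\end{rem}

\end{document}
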